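# Universal computation with localized structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Kerr cavity described by the Lugiato–Lefever equation, driven by a static periodic pump, can simulate any cellular automaton and hence any Turing machine. This holds for every positive detuning and needs no external clock. The simulation runs forever, takes a bounded time per step, and tolerates persistent perturbations of a size independent of the input and of the length of the computation. The cavity also reproduces any finite-range lattice differential equation to any accuracy. The construction rests on a one-way interaction between localized structures whose pump beams differ in phase by $\pi/4$.

## 1. Introduction

Chemical waves, fluid flows and light have all been proposed as substrates for computation. Localized structures (LS) in driven optical cavities are appealing candidates, because a shaped pump can place them anywhere in the transverse plane. Jacobo, Gomila, Matías and Colet [1] simulated AND, OR and NOT gates made of excitable and oscillating LS in the Lugiato–Lefever model [2]. They inferred that such media are Turing universal, and noted that unequal response times could be an obstacle. Individual gates do not settle the question. Arbitrarily many of them must work together for an arbitrarily long time, despite cross-talk, back-action and timing drift.

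Later work includes a cascadable architecture for two-component polaritons in a patterned potential [3], other soliton and condensate gates [4], the Game of Life in a pulsed polariton lattice [5], and photonic cellular automata [6]. These results rest on simulations or experiments with finite devices.

Mathematical constructions of computing field equations have taken a different route. Omohundro designed ten coupled equations that model a cellular automaton [7]. Steady Euler flows can compute through the motion of a tracer [8]. Recently, Cotler and Rubinfien proved robust universality for a multicomponent reaction–diffusion system on a bounded domain [9]. Their reaction law is designed for the task, and their tolerance depends on the input. Their theorem covers neither persistent additive forcing of the fields nor the physical running time.

Here we prove universality for the one-field equation used in [1], with the pump profile as the only design freedom. The tolerance is uniform over all inputs, it covers persistent forcing, and the running time is linear in the number of steps. The price is an unbounded transverse plane, which serves as memory.

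Several ideas are borrowed. Lattice equations for weakly interacting pulses were derived rigorously for parabolic systems in [10]. Phase-controlled directional coupling is known for discrete bosonic modes [11]. Realizing prescribed dynamics through slow modes and fast auxiliary variables goes back to [12]. We also use the two-register iteration of [13] and the local synchronization principle of [14]. The new steps are an exactly computable one-way coupling between LS, a reduction of the dispersive field equation that is uniform in space and time, and their assembly into a self-timed computer.

## 2. Nonlinear optical cavity model

The intracavity field $E(\mathbf r,t)$, $\mathbf r\in\mathbb R^2$, obeys

$$
\partial_tE=-(1+i\theta)E+i\nabla^2E+i|E|^2E+E_I(\mathbf r)+\eta(\mathbf r,t). \tag{1}
$$

We fix any $\theta>0$; the value in [1] is $1.45$. The static pump $E_I$ is called the *mask*, and $\eta$ represents noise and fabrication errors. The norm $\|\cdot\|_{C^k}$ is the supremum over the plane of all spatial derivatives up to order $k$. A *$\delta$-perturbation* consists of an error in the initial field and a term $\eta$, continuous in time in $C^{11}$, both of $C^{11}$ norm at most $\delta$. Neither needs to be periodic or to decay.

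We encode data by adding exponentially localized modes to a periodic background. The amplitude of each mode depends only on the data in a bounded number of nearby cells. The *readings* of a cell are affine functions of finitely many overlap integrals of $E$ with such modes. Encoding and reading are the same in every cell.

**Theorem 1.** *Consider a cellular automaton on $\mathbb Z^2$ with symbols $0,\dots,S-1$ and a $3\times3$ neighbourhood. There are a smooth doubly periodic mask, an encoding, readings $Y_n\in\mathbb R$ and $z_n=|z_n|e^{2\pi i\vartheta_n/20}\ne0$ for each cell $n$, and constants $\varepsilon,\delta>0$ with the following property. For every initial configuration $s^0$ and every $\delta$-perturbation, the solution of (1) exists and is bounded for all $t\ge0$. The clock phases $\vartheta_n$, followed continuously in time, satisfy*

$$
\varepsilon t-1\le\vartheta_n(t)\le5\varepsilon t+1 .
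$$

*If $s^k$ is the configuration after $k$ steps, then*

$$
|Y_n(t)-s_n^k|\le\tfrac14\quad\text{whenever}\quad 20k-5\le\vartheta_n(t)\le20k+10 .
$$

Larger neighbourhoods reduce to this case by grouping cells.

We deduce Theorem 1 from a more general statement. A *lattice field* $F$ acts on $x=(x_n)_{n\in\mathbb Z^2}$, $x_n\in\mathbb R^m$. Its value at $n$ is a continuous function, the same for every $n$, of the variables within a fixed distance of $n$. Let $\|x\|$ be the supremum norm, and let a prime denote $d/d\tau$ with $\tau=\varepsilon t$.

Call $F$ *realizable* if, for all $R,\gamma>0$, there are a periodic mask, an encoding, readings $x(\tau)$ and constants $\varepsilon,\delta>0$ such that the following holds for all data $\|x^0\|\le R$ and all $\delta$-perturbations. Initially $\|x(0)-x^0\|\le\gamma$. For as long as $\|x\|\le R$, the solution of (1) exists, is uniformly bounded, and satisfies

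$$
\|x'-F(x)\|\le\gamma .
$$

**Theorem 2.** *Every lattice field is realizable.*

We begin with a single addressing beam. Put $L_0=-(1+i\theta)+i\nabla^2$. Any real $U\in C_c^\infty$ is a stationary state for the pump $B=-L_0U-iU^3$. The linearization about it is

$$
L=L_0+V,\qquad Vu=iU^2(2u+\bar u).
$$

This real-linear operator is symmetric for the form $\operatorname{Im}\int uv$. Write $\kappa=\sqrt{\theta-i}=\kappa_1-i\kappa_2$, with $\kappa_1,\kappa_2>0$. The next lemma provides an LS exactly at a saddle-node, which we call a *port*.

**Lemma 1.** *There are a real radial $U\in C_c^\infty$, supported in a disc $|\mathbf r|\le\rho$, and a smooth radial $\phi$ with $L\phi=0$, such that $\ell(u)=\operatorname{Im}\int\phi u$ has these properties:*

1. *$\ell(\phi)=1$, $\ell(Lu)=0$ and $\ell(iU^2)\ne0$.*
2. *$\|e^{tL}u-\ell(u)\phi\|_{H^2}\le Ce^{-t}\|u\|_{H^2}$ for $t\ge0$.*
3. *$\beta:=\ell\big(iU(2|\phi|^2+\phi^2)\big)>0$.*
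4. *$\phi=AK_0(\kappa|\mathbf r|)$ for $|\mathbf r|>\rho$, with $A\ne0$ and $K_0$ the modified Bessel function.*

*Proof.* For $u=a+ib$ we have $(L+1)(a,b)=(L_-b,-L_+a)$, where

$$
L_-=-\nabla^2+\theta-U^2,\qquad L_+=-\nabla^2+\theta-3U^2 .
$$

Fix a smooth radial $\zeta\ge0$ supported in the unit disc, with $\int\zeta^2=1$. Set

$$
U^2=\frac{2\pi\sigma}{\rho^2\ln(1/\rho)}\,\zeta^2(\mathbf r/\rho),\qquad \tfrac14\le\sigma\le\tfrac12 .
$$

We use the weak-coupling argument of [15]. For fixed $\lambda>0$, after rescaling $\mathbf r$ by $\rho$, the operator $U(-\nabla^2+\lambda)^{-1}U$ has kernel

$$
\sigma\,\zeta(\mathbf r)\,\frac{K_0(\sqrt\lambda\,\rho\,|\mathbf r-\mathbf r'|)}{\ln(1/\rho)}\,\zeta(\mathbf r').
$$

Since $K_0(z)=-\ln z+O(1)$, it tends in Hilbert–Schmidt norm to $\sigma$ times the projection on $\zeta$ as $\rho\to0$. Hence the best constant in

$$
\int U^2a^2\le C\,\langle(-\nabla^2+\lambda)a,a\rangle
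$$

is $\sigma+o(1)$. On the hyperplane $\mathcal H=\{\int U^2a=0\}$ it is $o(1)$, because there the projection annihilates $Ua$. Taking $\lambda=\theta/2$, $\theta$ and $\theta+2/\theta$, we find for small $\rho$:

- For all $\sigma$, $L_-\ge\theta/2$, $L_-$ is coercive on $H^1$, and $L_+$ is coercive on $\mathcal H\cap H^1$.
- For $\sigma=1/4$, $\inf\operatorname{spec}L_+>0$.
- For $\sigma=1/2$, $\inf\operatorname{spec}L_+<-2/\theta$.

The bottom of the spectrum of $L_++L_-^{-1}$ is continuous in $\sigma$ and therefore vanishes at some $\sigma$. It is then an eigenvalue, because the essential spectrum lies in $[\theta,\infty)$. No eigenfunction $a_0$ belongs to $\mathcal H$, so $a_0$ is unique up to a factor and is radial.

Put $b_0=L_-^{-1}a_0$ and $\phi=a_0+ib_0$. Then $L\phi=0$ and $L\bar\phi=-2\bar\phi$. Also $\ell(\phi)=2\int a_0b_0>0$, which we normalize to $1$. The symmetry of $L$ and $a_0\notin\mathcal H$ give property 1.

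The subspace $Z=\{\int b_0a=\int a_0b=0\}$ is an invariant complement of $\phi$ and $\bar\phi$. The flow $e^{t(L+1)}$ conserves $\langle L_+a,a\rangle+\langle L_-b,b\rangle$. On $Z$ we have $\langle L_+a,a_0\rangle=0$, while $\langle L_+a_0,a_0\rangle=-1/2$. Choosing $s$ so that $a+sa_0\in\mathcal H$ gives

$$
\langle L_+a,a\rangle\ge c\,\|a+sa_0\|_{H^1}^2+s^2/2\ge c'\|a\|_{H^1}^2 .
$$

The conserved form is thus coercive on $Z$, which proves property 2 in $H^1$. Applying $L$ gives it in $H^3$, and interpolation gives it in $H^2$.

The equation $L\phi=0$ reads

$$
(-\nabla^2+\kappa^2)\phi=U^2(3a_0+ib_0). \tag{2}
$$

This gives the form of the tail in property 4. If $A=0$, uniqueness for the radial differential equation forces $\phi=0$.

Finally, invert (2) with the Green function $K_0(\kappa|\mathbf r|)/2\pi$. On the disc,

$$
\phi=\sigma\big(3[a_0]+i[b_0]\big)+o(1)\max_{\rm disc}|\phi| ,
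$$

where brackets denote averages with weight $U^2$. Averaging the imaginary part shows that $[b_0]=o(1)\max_{\rm disc}|\phi|$. So on the disc $\phi$ is a nonzero real constant up to a relative error $o(1)$. Hence $\beta=\int Ua_0(3a_0^2-b_0^2)\ne0$ for small $\rho$, and the sign of $\phi$ can be chosen to make it positive. ∎

## 3. Coupled ports

Place copies $U_j=e^{i\alpha_j}U(\mathbf r-\mathbf r_j)$ of the port at well separated points. The corresponding objects are

$$
\phi_j=e^{i\alpha_j}\phi(\mathbf r-\mathbf r_j),\qquad
\ell_j(u)=\operatorname{Im}\int e^{-i\alpha_j}\phi(\mathbf r-\mathbf r_j)\,u,\qquad
V_ju=i(2|U_j|^2u+U_j^2\bar u).
$$

Port $j$ acts on port $i$ with strength $\ell_i(V_j\phi_j)$. On the support of $V_j$, the mode of port $i$ is a multiple of the Green function of (2). Therefore, exactly,

$$
\ell_i(V_j\phi_j)=\operatorname{Im}\big[e^{i(\alpha_j-\alpha_i)}g(|\mathbf r_i-\mathbf r_j|)\big],\qquad g(d)=2\pi iA^2K_0(\kappa d). \tag{3}
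$$

The phase of $g(d)$ grows like $\kappa_2d$. We choose a large $d$ at which $g(d)$ is real and positive, and set

$$
\varepsilon=g(d)\asymp d^{-1/2}e^{-\kappa_1d}.
$$

At distance $d+l+o(1)$ with $l$ fixed, the coupling (3) equals $\varepsilon[W_{ij}+o(1)]$ as $d\to\infty$, where

$$
W_{ij}=e^{-\kappa_1l}\sin(\kappa_2l+\alpha_j-\alpha_i).
$$

Now take $\alpha_j-\alpha_i=\varsigma\pi/4$ with $\varsigma=\pm1$, and $\kappa_2l=\varsigma\pi/4+\nu\pi$ with $\nu\in\mathbb Z$. Then

$$
W_{ji}=0,\qquad W_{ij}=\varsigma(-1)^\nu e^{-\kappa_1(\varsigma\pi/4+\nu\pi)/\kappa_2}. \tag{4}
$$

The link acts in one direction only. Its length selects both the direction and the weight, and the available weights include arbitrarily large numbers of either sign.

To build networks, take a set of sites $J\subset\mathbb Z^2$ with an even period in both directions. Join sites at unit distance by edges, and assume that no infinite straight line of edges occurs. Put $\alpha_j=0$ on even sites and $\alpha_j=\pi/4$ on odd sites. Give the edges any periodic choice of orientations and of weights from (4).

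**Proposition 2.** *For any periodic real $\mu_i$ and $c_i$, the following system is realizable:*

$$
q_i'=q_i^2-\mu_iq_i+c_i+\sum_{j\to i}W_{ij}q_j,\qquad i\in J. \tag{5}
$$

*Proof.* Shifting each $q_i$ by $\mu_i/2$ reduces the claim to $\mu_i=0$.

Each edge has a prescribed length offset $l$. Put $\mathbf r_j=d\,j+\xi_j$. Along each maximal horizontal run of edges, let the first component of $\xi_j$ start at zero and increase by the successive offsets. Define the second component in the same way along vertical runs. The runs are finite, so $\xi$ is periodic. Every edge then has length $d+l+O(1/d)$, and all other pairs are at distance at least $\sqrt2\,d-O(1)$.

With $\chi=iU^2/(\beta\,\ell(iU^2))$, the mask is

$$
E_I=\sum_je^{i\alpha_j}\big(B+\varepsilon^2c_j\chi\big)(\mathbf r-\mathbf r_j). \tag{6}
$$

Write $E=\mathcal U+u$ with $\mathcal U=\sum_jU_j$. We encode $q^0$ as $u=(\varepsilon/\beta)\sum_jq_j^0\phi_j$, read $q_j=(\beta/\varepsilon)\ell_j(u)$, and take $\delta=\varepsilon^3$. The modes decay exponentially, so $\|q(0)-q^0\|=o(1)$.

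The supports of the $U_j$ are disjoint, so (1) becomes

$$
\partial_tu=L_0u+\sum_jV_ju+h, \tag{7}
$$

$$
h=i(2\mathcal U|u|^2+\bar{\mathcal U}u^2+|u|^2u)+\varepsilon^2\sum_jc_je^{i\alpha_j}\chi(\mathbf r-\mathbf r_j)+\eta .
$$

The Appendix proves that, for large $d$ and as long as $\|q\|\le R$, the solution exists and

$$
\sup|u|\le C\varepsilon,\qquad |u-\ell_j(u)\phi_j|\le C\varepsilon d^{-3}\ \text{ on }\operatorname{supp}U_j . \tag{8}
$$

The constant $C$ is independent of $d$, $j$ and time.

Apply $\ell_i$ to (7). Lemma 1 gives $\ell_i((L_0+V_i)u)=0$. The tails satisfy $\sum_{j\ne i}\max_{\operatorname{supp}U_j}|\phi_i|=O(\varepsilon)$, and non-neighbours contribute only $o(\varepsilon)$ to this sum. By (3), (4) and (8),

$$
\sum_{j\ne i}\ell_i(V_ju)=\varepsilon\sum_{j\to i}W_{ij}\ell_j(u)+o(\varepsilon^2),\qquad
\ell_i(h)=\beta\,\ell_i(u)^2+\frac{\varepsilon^2c_i}{\beta}+o(\varepsilon^2).
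$$

Multiplying by $\beta/\varepsilon^2$ gives (5) with a uniform error $o(1)$. This error is below $\gamma$ for large $d$. ∎

All beams in (6) are identical apart from their two possible phases and the small corrections $c_j$. The circuit is specified by these corrections and by the beam positions.

## 4. Logic circuits

### 4.1. Wires, crossings and arithmetic

By definition, realizability is preserved by invertible affine changes of the variables within a cell, and by limits that are uniform on bounded sets. It is also preserved when fast variables are eliminated.

**Lemma 3.** *Let $F$ and $G$ be polynomial, translation invariant and of finite range. Suppose that*

$$
x'=F(x,y),\qquad y'=y^2-K\big(y-G(x)\big)
$$

*is realizable for arbitrarily large $K$, with the square taken componentwise. Then $x'=F(x,G(x))$ is realizable.*

*Proof.* Given $R$ and $\gamma$, choose $R'>R$ exceeding $1+\sup_{\|x\|\le R+1}\|G(x)\|$. Realize the larger system with radius $R'$ and error $\gamma'\le1$, and encode $x^0$ as $(x^0,G(x^0))$.

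Inside this ball, $e=y-G(x)$ satisfies $\|e'+Ke\|\le C$ with $C$ independent of $K$. Thus $\|e\|\le C(\gamma'+1/K)$. For large $K$ and small $\gamma'$, the variable $y$ cannot leave the ball while $\|x\|\le R$. Moreover $\|x'-F(x,G(x))\|\le\gamma'+C\|e\|\le\gamma$. ∎

This lemma turns ports into *relays*. Take $c_i=0$ in (5).

- A port with one input, of weight $W$ and with $\mu_i=W/a$, multiplies its input by $a\neq0$ in the limit $W/a\to+\infty$.
- A port with two inputs of equal weight $W$, with $\mu_i=W\to+\infty$, adds them.

By (4), these limits are available, and they change only the equation of the relay itself.

*Proof of Theorem 2.* Let $P(D)$ be the statement that, for every $m$, all lattice systems

$$
x_i'=a_ix_i^2+p_i(x),\qquad i=1,\dots,m, \tag{9}
$$

are realizable. Here the cell index is suppressed, the $a_i$ are real, and the $p_i$ are finite-range polynomials of degree at most $D$.

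*Step 1: $P(1)$ holds.* By rescaling and taking limits, we may assume $a_i=1$. Assign a main port to each variable, with $\mu_i=0$ and $c_i=p_i(0)$. Form the linear part of each $p_i$ by binary trees of copying, multiplying and adding relays. This gives a periodic graph of degree at most three, in which directed paths of relays have bounded length.

Draw this graph periodically in the plane, with finitely many simple crossings per cell. We remove each crossing by the linear version of the planar crossover [16]. Two relays $v$ (left) and $w$ (right) receive the incoming signals. A central adder forms $v+w$, and a relay copies the sum to both sides. The left output forms $(v+w)-v$ and the right output forms $(v+w)-w$. This arrangement is planar, has degree at most three, and exchanges the signals.

Redraw the resulting plane graph periodically on a fine square grid, with a bend in every edge. Then halve the grid spacing. The period becomes even, and occupied sites are adjacent only when they are consecutive on a wire. No infinite straight line occurs.

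Put a copying relay at each interior site of a wire. On a wire entering a main port, fix any admissible weight $W$ for the last edge and give the last relay the gain $1/W$. Proposition 2 now applies for every admissible choice of relay rates.

Eliminate the relays by Lemma 3, one translation class at a time, in this order:

1. the interior sites of wires;
2. the relays lying between the inputs and the outputs of each crossover, after which each output simply copies one input;
3. all remaining relays.

The lemma requires that a relay not be fed by its own translation class. In stages 1 and 2 this holds because each wire or crossover is disjoint from its translates. In stage 3 it holds because directed paths of relays have bounded length. What remains is (9).

*Step 2: $P(D)$ implies $P(2D)$.* The identity $4vw=(v+w)^2-(v-w)^2$ shows that any polynomial lattice field of degree at most $2D$ can be written as

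$$
F_i=\sum_kC_{ik}G_k(x)^2,\qquad\deg G_k\le D .
$$

Consider the system

$$
x_i'=\sum_kC_{ik}y_k^2,\qquad y_k'=y_k^2-K\big(y_k-G_k(x)\big).
$$

In the variables $\tilde x_i=x_i-\sum_kC_{ik}y_k$ and $y_k$, it has the form (9) with degree $D$. It is therefore realizable for every $K$. Lemma 3 shows that $F$ is realizable, and in particular $P(2D)$ holds.

By induction every polynomial lattice field is realizable. The Weierstrass theorem gives all continuous ones. ∎

### 4.2. Clocks and registers

Independent clocks would drift apart under noise. We instead give each cell an excitable phase which waits at a stable rest point if it gets too far ahead of a neighbour.

*Proof of Theorem 1.* Choose continuous functions as follows.

- $H$ has values in $[0,1]$, equals $1$ on $(-\infty,1]$, and vanishes on $[2,\infty)$.
- $w$ has values in $[0,1]$ and period $20$. It equals $1$ on $[3,5]$ and vanishes outside $(2,6)$ modulo $20$.
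- $Q$ has values in $[0,S-1]$ and equals $s$ within distance $1/4$ of each symbol $s$.
- $f$ has values in $[0,S-1]$ and returns the output of the automaton rule when its nine arguments are within $1/4$ of symbols.

Let $N(n)$ be the $3\times3$ neighbourhood of $n$, and consider

$$
\begin{aligned}
|z_n|'&=1-|z_n|,\\
\vartheta_n'&=-\sin2\pi\vartheta_n+3H\Big(\max_{n'\in N(n)}(\vartheta_n-\vartheta_{n'})\Big),\\
X_n'&=K\big[w(\vartheta_n)f(Y_{N(n)})+(1-w(\vartheta_n))Q(X_n)-X_n\big],\\
Y_n'&=K\big[w(\vartheta_n-10)Q(X_n)+(1-w(\vartheta_n-10))Q(Y_n)-Y_n\big].
\end{aligned} \tag{10}
$$

Here $K\ge1$ satisfies $Se^{-2K/5}+1/(10K)<1/4$.

These equations define a continuous lattice field in $(z,X,Y)\in\mathbb R^4$ on the closed set where $1/2\le|z|\le3/2$ and neighbouring phases differ by at most $5$ modulo $20$. Extend the field continuously and apply Theorem 2 with $R=S+2$. Use the data $z_n=1$, $X_n=Y_n=s_n^0$. Take $\gamma$ so small that all errors in (10) and in its initial values are at most $1/10$.

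*The clocks stay together.* While (10) applies, $|\vartheta_n'|\le5$. The variables $|z_n|$ stay within $1/10$ of $1$, and the registers stay within $1/10$ of $[0,S-1]$.

At a level $k-1/4$ with $k$ an integer, $\vartheta_n'\ge9/10$. Such levels cannot be crossed downwards. Hence $\vartheta_n\ge-1/4$, and no clock ever falls back by more than $1$.

When $\vartheta_n$ first reaches $k+1/4$ with $k\ge0$, its derivative is nonnegative, which requires $H>0$. All its neighbours then exceed $k-7/4$, so they remain above $k-9/4$ forever. Taking the largest such $k$ reached so far gives

$$
|\vartheta_n-\vartheta_{n'}|\le7/2\qquad(n'\in N(n)). \tag{11}
$$

If no such level has been reached, (11) follows from $\vartheta_{n'}\ge-1/4$.

All these bounds have uniform margins, and all speeds are uniformly bounded. The readings therefore never leave the region where (10) applies, and the solution is global and bounded.

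*The clocks advance.* Every clock within $1$ of $\inf_n\vartheta_n$ has $H=1$, hence $\vartheta_n'\ge19/10$. Consider a time step $\Delta\le1/50$. Clocks that start within $1/2$ of the infimum advance by at least $\Delta$. The others end at least $1/2-5\Delta\ge\Delta$ above the old infimum. So $\inf_n\vartheta_n\ge\tau-1/10$, which gives the stated bounds on $\vartheta_n$.

*The registers are correct.* We prove the following for all cells and times, by induction on $k$:

$$
\begin{aligned}
(\mathrm Y_k)&\qquad |Y_n-s_n^k|\le\tfrac14&&\text{if }\vartheta_n\in[20k-5,\,20k+10],\\
(\mathrm X_k)&\qquad |X_n-s_n^{k+1}|\le\tfrac14&&\text{if }\vartheta_n\in[20k+5,\,20k+20].
\end{aligned}
$$

If $\vartheta_n\le10$, all its earlier values lie in $[-1/4,11]$, where $w(\vartheta_n-10)=0$. The register $Y_n$ has only been relaxing towards $s_n^0$, so $(\mathrm Y_0)$ holds.

Assume $(\mathrm Y_k)$, and let $\vartheta_n(\tau)\in[20k+5,20k+20]$. Let $\tau_1\le\tau$ be the first time at which $\vartheta_n=20k+5$. On $[\tau_1-2/5,\tau]$ the phase stays in $[20k+3,20k+21]$. Whenever $w(\vartheta_n)>0$ in this interval, $\vartheta_n<20k+6$. Then (11) and $(\mathrm Y_k)$ give $f(Y_{N(n)})=s_n^{k+1}$.

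On $[\tau_1-2/5,\tau_1]$ we have $w=1$. By the choice of $K$, it follows that $|X_n(\tau_1)-s_n^{k+1}|<1/4$. Afterwards, while $X_n$ is within $1/4$ of $s_n^{k+1}$, both targets in its equation equal $s_n^{k+1}$. Since $K/4>1/10$, it cannot leave. This proves $(\mathrm X_k)$.

The same argument, with the phase shifted by $10$ and the target $Q(X_n)$, derives $(\mathrm Y_{k+1})$ from $(\mathrm X_k)$. ∎

### 4.3. Scalability

**Corollary.** *For each $\theta>0$ there is one periodic mask with the following properties.*

1. *It evaluates every Boolean circuit, supplied through the initial field. A layout whose longest path has $N$ tiles is evaluated by time $(20N+1)/\varepsilon$, with a tolerance $\delta$ independent of the circuit.*
2. *It runs a universal Turing machine in time linear in the number of steps of that machine.*
3. *Given a finite input word, it is undecidable whether a fixed cell will ever display a designated symbol.*

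*Proof.* Apply Theorem 1 to the product of two automata. In the first, each cell holds a permanent tile (input, wire, fork, crossing, AND, OR or NOT) and updates its output bits from its neighbours. The second runs a universal Turing machine, one step per update [17], and spreads a designated symbol after halting. ∎

Cascadability, fan-out, isolation and level restoration [18] thus hold at every circuit size. Unequal response times, the difficulty raised in [1], are absorbed by the local clocks.

The mask may also be taken in the form used in [1], $E_0+\sum_iH_ie^{-|\mathbf r-\mathbf r_i|^2/r_0^2}$, with any prescribed $E_0$ and $r_0$ and a periodic array of complex amplitudes $H_i$. To see this, approximate $E_I-E_0$ in $C^{11}$ by a trigonometric polynomial. That polynomial is the convolution of the Gaussian with another trigonometric polynomial, and the convolution is a $C^{11}$ limit of Riemann sums. An approximation error below $\delta/2$ can be absorbed into $\eta$, leaving a tolerance $\delta/2$.

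## 5. Conclusions

A homogeneous Kerr cavity under a static periodic pump is a universal computer. It generates its own timing and works indefinitely under persistent bounded perturbations. This proves, for the Lugiato–Lefever equation, the universality proposed in [1]. The underlying result is stronger, since the mask can impose any finite-range lattice dynamics to any accuracy.

The construction has limitations. Bits are small displacements of pinned LS near a saddle-node, so the theorem does not validate the particular large-amplitude gates of [1]. The rate $\varepsilon$ and the tolerance $\delta=\varepsilon^3$ are exponentially small in the port spacing, and we have not estimated the spacing required. The noise must be bounded and spatially smooth. Finding compact and fast layouts remains open, and the coupling law (3) offers a starting point.

## Appendix. Proof of the uniform estimate (8)

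Fast waves can carry disturbances between distant ports, so the field needs a norm that resolves wave vectors. We use a space-time form of the modulation norm of [19]. Constants may depend on $R$ and on the network, but not on $d$, $j$ or $T$. Write $\langle k\rangle=(1+|k|^2)^{1/2}$.

Let $\psi\in C_c^\infty$ be real and even, with $\sum_{k\in\mathbb Z^2}\psi(\cdot-k)=1$. Put $\Pi_k=\psi(-i\nabla-k)$ and

$$
\|u\|_T=\sum_k\langle k\rangle^8M_k,\qquad M_k=\sup_{0\le t\le T,\ \mathbf r}|\Pi_ku| .
$$

Bernstein's inequality, integration by parts and the addition of Fourier supports give

$$
\sup_t\|u\|_{C^8}\le C\|u\|_T\le C'\sup_t\|u\|_{C^{11}},\qquad \|uv\|_T\le C\|u\|_T\|v\|_T .
$$

On the range of $\Pi_k$, the propagator $e^{tL_0}$ is a convolution. Four integrations by parts in its Fourier integral bound the kernel by

$$
Ce^{-t}(1+t)^4\langle\mathbf r-2kt\rangle^{-4}. \tag{A1}
$$

Hence $\mathcal Dh=\int_0^te^{(t-s)L_0}h(s)\,ds$ satisfies $\|\mathcal Dh\|_T\le C\min(T,1)\|h\|_T$.

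The contraction principle gives a unique local solution of (7), with each $\Pi_ku$ continuous in time in the supremum norm. It continues as long as $\|u\|_T$ is bounded. By dominated convergence, $\|u\|_T$ is continuous in $T$.

**Fast waves spend little time in the ports.** Let $\mathcal V=\sum_jV_j$ and $\Omega(\mathbf r)=\sum_j\langle\mathbf r-\mathbf r_j\rangle^{-4}$. The coefficients of $\mathcal V$ are smooth and supported in the ports. All derivatives of $e^{-ik'\cdot\mathbf r}\Pi_{k'}u$ are $O(M_{k'})$. Integrating by parts twelve times in the convolution that defines $\Pi_k$ therefore gives

$$
|\Pi_k\mathcal Vu|\le C\,\Omega(\mathbf r)\sum_{k'}\langle k-k'\rangle^{-12}(M_{k'}+M_{-k'}).
$$

The ports are at least $d/2$ apart, so the integral of $\Omega$ along any segment of length $l$ is at most $C(1+l/d)$. Consequently

$$
\int_0^\infty e^{-s}(1+s)^4\,\Omega(\mathbf r-2ks)\,ds\le C\big(\langle k\rangle^{-1}+d^{-1}\big).
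$$

Combine these bounds with (A1) and with $\langle\cdot\rangle^{-4}*\langle\cdot\rangle^{-4}\le C\langle\cdot\rangle^{-4}$. For large $d$ we obtain

$$
\|\mathcal D\mathcal Vu\|_T\le C\sum_k\langle k\rangle^7M_k+Cd^{-1}\|u\|_T\le\tfrac12\|u\|_T+C\sup|u| . \tag{A2}
$$

The last step splits the sum at a large fixed $|k|$ and uses $M_k\le C\sup|u|$ for the low wave vectors.

**Each port follows its neutral mode.** Suppose that $\|q\|\le R$ on $[0,T]$ and that $M:=\|u\|_T\le\varepsilon^{3/4}$. Then $\|h\|_T\le C(M^2+\varepsilon^2)$. Put $p_j=\varepsilon q_j^0/\beta$ and

$$
v_j=p_j\phi_j+\mathcal D\big[V_j(u-p_j\phi_j)\big].
$$

Since $(L_0+V_j)\phi_j=0$, we have $\partial_tv_j=L_0v_j+V_ju$ and $v_j(0)=p_j\phi_j$. Hence

$$
u=\sum_jv_j+v_*,
$$

where $v_*$ is $\mathcal Dh$ plus the free evolution of the initial error. In particular $\|v_*\|_T\le C(M^2+\varepsilon^2)$.

A $C^8$ function $\varphi$ supported in the disc of radius $\rho$ has a Fourier transform whose derivatives are $O(\langle k\rangle^{-8}\|\varphi\|_{C^8})$. Three integrations by parts bound $e^{tL_0}\varphi$ and its first two derivatives by $Ce^{-t}(1+t)^3\langle\mathbf r\rangle^{-3}\|\varphi\|_{C^8}$. Thus $v_j$ and its first two derivatives are bounded by $C(M+\varepsilon)\langle\mathbf r-\mathbf r_j\rangle^{-3}$.

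On the Voronoi cell of $\mathbf r_j$, it follows that $u-v_j$ and its first two derivatives are $O(\Theta)$, where

$$
\Theta=(M+\varepsilon)d^{-3}+M^2+\varepsilon^2 .
$$

Outside that cell, $u-v_j=O(M+\varepsilon)$ and $\phi_j$ is exponentially small. So $\ell_j(u-v_j)=O(\Theta)$ as well.

Now write the equation for $v_j$ as

$$
\partial_tv_j=(L_0+V_j)v_j+V_j(u-v_j).
$$

The last term is $O(\Theta)$ in $H^2$. Property 2 of Lemma 1 and Duhamel's formula give $\|v_j-\ell_j(v_j)\phi_j\|_{H^2}\le C\Theta$. Since $H^2\subset L^\infty$,

$$
|u-\ell_j(u)\phi_j|\le C\Theta\quad\text{on the Voronoi cell of }\mathbf r_j. \tag{A3}
$$

**Closing the estimate.** The Voronoi cells cover the plane and $|\ell_j(u)|\le\varepsilon R/\beta$. So (A3) gives $\sup|u|\le C(\varepsilon+\Theta)$. Insert this and (A2) into

$$
u=e^{tL_0}u(0)+\mathcal D\mathcal Vu+\mathcal Dh .
$$

The result is $M\le C\varepsilon+C(d^{-3}+M)M$. For large $d$, this improves $M\le\varepsilon^{3/4}$ to $M\le2C\varepsilon$.

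Initially $M=O(\varepsilon)$. By continuity in $T$, the solution exists and obeys the improved bound for as long as $\|q\|\le R$. Then $\Theta\le C\varepsilon d^{-3}$, and (A3) gives (8). ∎

## References

[1] A. Jacobo, D. Gomila, M. A. Matías and P. Colet, New J. Phys. **14**, 013040 (2012); arXiv:1201.4766.

[2] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[3] T. Espinosa-Ortega and T. C. H. Liew, arXiv:1302.1935.

[4] E. Cancellieri *et al.*, arXiv:1511.03850; B. A. Kochetov *et al.*, arXiv:1903.10957; T. Schneider, S. Schumacher and X. Ma, arXiv:2603.21385.

[5] R. Banerjee and T. C. H. Liew, arXiv:1812.00658.

[6] G. H. Y. Li *et al.*, arXiv:2211.01811.

[7] S. Omohundro, Physica D **10**, 128 (1984).

[8] R. Cardona, E. Miranda, D. Peralta-Salas and F. Presas, Proc. Natl. Acad. Sci. USA **118**, e2026818118 (2021).

[9] J. Cotler and J. Rubinfien, arXiv:2612.19500.

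[10] A. Mielke and S. Zelik, Mem. Amer. Math. Soc. **198**, no. 925 (2009); D. Turaev and S. Zelik, arXiv:1002.3406.

[11] A. McDonald, T. Pereg-Barnea and A. A. Clerk, Phys. Rev. X **8**, 041031 (2018); C. C. Wanjura *et al.*, arXiv:2207.08523.

[12] E. N. Dancer and P. Poláčik, Mem. Amer. Math. Soc. **140**, no. 668 (1999); S. A. Vakulenko, Adv. Differential Equations **5**, 1139 (2000).

[13] M. S. Branicky, Theor. Comput. Sci. **138**, 67 (1995); D. S. Graça, M. L. Campagnolo and J. Buescu, Adv. Appl. Math. **40**, 330 (2008).

[14] K. Nakamura, Systems, Computers, Controls **5**, 58 (1974); C. L. Nehaniv, Int. J. Algebra Comput. **14**, 719 (2004).

[15] B. Simon, Ann. Phys. **97**, 279 (1976).

[16] W. F. McColl, IEEE Trans. Comput. **C-30**, 223 (1981).

[17] A. R. Smith III, J. ACM **18**, 339 (1971).

[18] D. A. B. Miller, Nature Photon. **4**, 3 (2010).

[19] Á. Bényi, K. Gröchenig, K. A. Okoudjou and L. G. Rogers, J. Funct. Anal. **246**, 366 (2007); Á. Bényi and K. A. Okoudjou, Bull. London Math. Soc. **41**, 549 (2009).
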